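# Step multipliers between modulation spaces: a complete characterization

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to constants, the norm of multiplication by an arbitrary step function from $M^{p_1,q_1}_{\omega_1}(\mathbb R^d)$ to $M^{p_2,q_2}_{\omega_2}(\mathbb R^d)$, in every dimension and for all exponents in $(0,\infty]$. The answer is an explicit sequence norm of the mixed jumps of the function. Equivalently, we characterize the Fourier step multipliers between Wiener amalgam spaces. This replaces Toft's sufficient conditions by necessary and sufficient ones, gives the optimal range of exponents, and shows that two endpoint cases of his theorem must be removed.

## 1. Introduction

### 1.1 Setting

A *weight* is a measurable $\omega:\mathbb R^d\to(0,\infty)$ with $\omega(x+y)\le Ce^{C|y|}\omega(x)$. Let $Vf(x,\xi)$ be the short-time Fourier transform with a Gaussian window. For $0<p,q\le\infty$, the spaces $M^{p,q}_\omega$ and $W^{p,q}_\omega$ are defined as in [T] by the quasi-norms
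$$\|f\|_{M^{p,q}_\omega}=\big\|\|\omega(x)Vf\|_{L^p_x}\big\|_{L^q_\xi},\qquad \|f\|_{W^{p,q}_\omega}=\big\|\|\omega(x)Vf\|_{L^q_\xi}\big\|_{L^p_x}.$$

For $1\le i\le d$ fix real numbers $(t^i_n)_{n\in\mathbb Z}$ with $0<b_0\le t^i_{n+1}-t^i_n\le b_1$. For $j\in\mathbb Z^d$ and $a:\mathbb Z^d\to\mathbb C$ put
$$x_j=(t^1_{j_1},\dots,t^d_{j_d}),\qquad Q_j=\prod_i[t^i_{j_i},t^i_{j_i+1}),\qquad \chi_a=\sum_j a(j)1_{Q_j}.$$
We write $\|\chi_a\|_{Y_1\to Y_2}$ for the best constant in $\|\chi_af\|_{Y_2}\le C\|f\|_{Y_1}$, $f\in C_c^\infty$. Our upper bounds also give an explicit bounded extension to all of $Y_1$.

The Fourier transform exchanges $M^{p,q}$ and $W^{q,p}$ and moves the weight to the frequency variable. So every statement below is also a statement about the Fourier step multiplier $\chi_a(D)$.

### 1.2 Previous results

Bényi, Grafakos, Gröchenig and Okoudjou [BGGO] proved that on a uniform grid, $\chi_a(D)$ is bounded on $M^{p,q}$ if $a\in\ell^\infty$, $1<p<\infty$ and $1\le q\le\infty$.

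The strongest statement I know is due to Toft [T]. Put $\rho(j)=\omega_2(x_j)/\omega_1(x_j)$. Suppose that the grid is uniform, $\rho a\in\ell^t$, and $1/p_2-1/p_1\le1/t$. Then [T] asserts that $\chi_a$ is bounded from $W^{p_1,q}_{\omega_1}$ to $W^{p_2,q}_{\omega_2}$ for $1<q<\infty$, and from $M^{p_1,q_1}_{\omega_1}$ to $M^{p_2,q_2}_{\omega_2}$ if
$$\min(1,p_2)<q_1,q_2<\infty,\qquad \frac1{q_1}-\frac1{q_2}\ge\Big(\frac1{p_2}-1\Big)_+.\tag{1}$$
The main theorem of [T] is the case $t=\infty$, $p_1=p_2$, $\omega_1=\omega_2$. No necessary conditions are given there.

Fourier multipliers between $M$-spaces, that is, pointwise multipliers between $W$-spaces, can be described by localization. This is due to Feichtinger–Narimani [FN] and Guo–Fan–Wu–Zhao [GFWZ]. That principle does not apply to pointwise multipliers between $M$-spaces, where distant jumps interact. Related work such as [GZ] and [P] concerns other symbols or spaces. I know of no improvement of (1).

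### 1.3 New results

Let $\nabla_ia(j)=a(j)-a(j-e_i)$, and $\nabla^E=\prod_{i\in E}\nabla_i$ for $E\subset\{1,\dots,d\}$. The decreasing rearrangement of a sequence $\delta$ is $\delta_n^*=\inf_{\#F<n}\sup_{j\notin F}|\delta_j|$, $n\ge1$. Put
$$L(n)=1+\log_2n,\qquad B_m=\{n\ge1:2^m\le L(n)<2^{m+1}\}\quad(m\ge0),$$
$$P=\max(p_1,p_2),\qquad \beta=\frac1P-1,\qquad\gamma=\frac1{q_1}-\frac1{q_2},$$
$$\frac1r=\frac1{p_2}-\frac1P,\qquad\frac1u=\frac1{p_2}-1-\gamma,\qquad\frac1v=\frac1{p_2}-\frac1{q_1}.$$
Let $X_0=\ell^r$. For $\nu\ge1$ and $\gamma\ge0$, define $X_\nu$ by the following table.

| Case | Exponents | $\Vert\delta\Vert_{X_\nu}$ |
|---|---|---|
| 1 | $\gamma=0$, and $p_1\le p_2=1$ or $p_1=p_2=\infty$ | $\sup_n L(n)^\nu\delta_n^*$ |
| 2 | $\gamma=0$, $p_1\le1$, $p_2<1$ | $\Vert L(n)^{\nu-1}\delta_n^*\Vert_{\ell^u}$ |
| 3 | $0<\gamma<\beta$, $q_2<\infty$ | $\sup_n n^{1/u}\delta_n^*$ |
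| 4 | $0<\gamma<\beta$, $q_2=\infty$ | $\Vert n^{-1}L(n)^{\nu-1}\delta_n^*\Vert_{\ell^v}$ |
| 5 | $0<\gamma=\beta$, $q_2=\infty$ | $\big(\sum_m 2^{m\nu v}\Vert\delta^*\Vert^v_{\ell^r(B_m)}\big)^{1/v}$ |
| 6 | all other cases | $\Vert\delta\Vert_{\ell^r}$ |

**Theorem 1.** *Let $d\ge1$, $p_1,p_2,q_1,q_2\in(0,\infty]$, and let $\omega_1,\omega_2$ be weights. If*
$$q_1\le q_2,\qquad q_1<\infty,\qquad q_2>1,\tag{H}$$
*then for every $a$, with constants independent of $a$,*
$$\|\chi_a\|_{M^{p_1,q_1}_{\omega_1}\to M^{p_2,q_2}_{\omega_2}}\asymp\sum_{E\subset\{1,\dots,d\}}\|\rho\,\nabla^Ea\|_{X_{|E|}},\tag{2}$$
$$\|\chi_a\|_{W^{p_1,q_1}_{\omega_1}\to W^{p_2,q_2}_{\omega_2}}\asymp\|\rho a\|_{\ell^r}.\tag{3}$$
*If (H) fails, both operator norms are infinite for every nonconstant $a$.*

The main new result is (2). Formula (3) is what localization predicts and is included for completeness. For constant $a$ the question is just that of embeddings.

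For example, let $d=1$ and $1<q<\infty$. Then $\chi_a$ is bounded on $M^{p,q}_\omega(\mathbb R)$ if and only if $a$ is bounded and its jumps satisfy:

- no further condition, if $1<p<\infty$;
- $(\nabla a)^*_n=O(1/\log n)$, if $p=1$ or $p=\infty$;
- $\nabla a\in\ell^{p/(1-p)}$, if $0<p<1$.

In particular, the step multipliers of $M^{1/2,q}$ are exactly the step functions of bounded variation. Condition (1) gives no boundedness on $M^{p,q}$ itself when $p<1$.

Theorem 1 also yields the optimal form of (1).

**Corollary 2.** *Let $0<t\le\infty$. Every $\chi_a$ with $\rho a\in\ell^t$ is bounded from $M^{p_1,q_1}_{\omega_1}$ to $M^{p_2,q_2}_{\omega_2}$ if and only if (H) holds, $t\le r$,*
$$\frac1{q_1}-\frac1{q_2}\ge\frac1{p_2}-1-\frac1t,\tag{4}$$
*and none of the following occurs:*

- *(a) equality holds in (4) and $q_2=\infty$;*
- *(b) equality holds in (4), $q_1=q_2$, and either $d\ge2$ or $t=\infty$;*
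- *(c) $q_1=q_2$ and $p_1=p_2=t=\infty$.*

Thus the threshold $1/p_2-1$ in (1) can be lowered by $1/t$, and no further.

The corollary also corrects the November 2020 version of [T] at $q_1=q_2$, $p_1=p_2\in\{1,\infty\}$. For instance, $(-1)^{\lfloor x\rfloor}$ is not a multiplier of $M^{1,q}(\mathbb R)$ or $M^{\infty,q}(\mathbb R)$. In these cases the argument in [T] applies a fractional integration lemma at an excluded endpoint.

## 2. Tools

An *array* is a family $c=(c_j(k))$, with rows $c_j$ and columns $c(k)$. We put $\|c\|_{\ell^q(\ell^p)}=\|\,\|c(k)\|_{p}\|_{\ell^q_k}$. The operator $D_\delta$ multiplies row $j$ by $\delta_j$. By Hölder's inequality, its norm from $\ell^{p_1}$, or from $\ell^P$, to $\ell^{p_2}$ is $\|\delta\|_r$.

**Gabor expansions** ([GS], and the preliminaries of [T]). There are real $\varphi,\tilde\varphi\in C_c^\infty$ with the following property. Write $\varphi_{n,l}(x)=\varphi(x-n)e^{i\pi l\cdot x}$ for $n,l\in\mathbb Z^d$. Then $f\in M^{p,q}_\omega$ if and only if $(\omega(n)\langle f,\varphi_{n,l}\rangle)\in\ell^q_l(\ell^p_n)$. The quasi-norms are equivalent, and $f=\sum\langle f,\varphi_{n,l}\rangle\tilde\varphi_{n,l}$ as distributions. The same holds for $W^{p,q}_\omega$ with $\ell^p_n(\ell^q_l)$.

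**Discrete singular integrals.** Let $K:\mathbb Z\to\mathbb R$ satisfy
$$K\text{ is odd},\qquad K(k)>0\ \text{ and }\ K(k)=1/k+O(k^{-2})\quad(k\ge1).\tag{5}$$
Let $T$ be convolution with $K$, acting on each row. It differs from the discrete Hilbert transform by an $\ell^1$ convolution. We therefore have the following classical facts [G, HNVW]:

- $T$ is bounded on $\ell^q(\ell^p)$ for $1<p,q<\infty$.
- $\|T\|_{\ell^s\to\ell^s}\lesssim(s-1)^{-1}$ for $1<s\le2$.
- $T$ is of weak type $(1,1)$. Hence Kolmogorov's inequality $\langle|Tf|^p\rangle_I\lesssim(\|f\|_1/|I|)^p$ holds for $0<p<1$. Here $\langle\cdot\rangle_I$ is the average over an interval $I\subset\mathbb Z$.

We also use three standard results on $\mathbb Z$ [G]:

- The Hardy–Littlewood maximal operator $\mathcal M$ is bounded on $\ell^s$ for $s>1$.
- (Fefferman–Stein) $\|U\|_s\lesssim\|U^\#\|_s$ for $U\in\ell^s$, $1<s<\infty$, where $U^\#(k)=\sup_{I\ni k}\inf_z\langle|U-z|\rangle_I$.
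- (Hardy–Littlewood–Sobolev) Convolution with $(1+|k|)^{-\sigma}$ maps $\ell^{s_1}$ to $\ell^{s_2}$ if $1<s_1<s_2<\infty$ and $1/s_1-1/s_2=1-\sigma$.

For several variables $k_i$, let $T_i$ be $T$ acting in $k_i$, and let $T_E=\prod_{i\in E}T_i$. Define
$$\mathcal N_\nu(\delta)=\|D_\delta T_1\cdots T_\nu\|_{\ell^{q_1}(\mathbb Z^\nu;\ell^{p_1})\to\ell^{q_2}(\mathbb Z^\nu;\ell^{p_2})},$$
computed on finitely supported arrays. If $q_1<\infty$, the convolution sums converge absolutely for rows in $\ell^{q_1}$. Fatou's lemma then extends the bound to all arrays.

The core of the paper is the following result, proved in Section 4.

**Theorem 3.** *Under (H) and (5), $\mathcal N_\nu(\delta)\asymp\|\delta\|_{X_\nu}$ for every $\nu\ge0$.*

## 3. Proof of Theorem 1 from Theorem 3

Let $R=2b_1$ and $\mathrm e_k(y)=e^{i\pi k\cdot y/R}$. Fix an integer $N>d/\kappa$, where $\kappa=\min(1,p_1,p_2,q_1,q_2)$. Let $g=(g_j)$ be a family in $C_c^\infty((-R,R)^d)$ that is bounded in $C^N$. Define
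$$(C_gf)_j(k)=(2R)^{-d}\int f(x_j+y)g_j(y)\mathrm e_{-k}(y)\,dy,\qquad S_gc=\sum_{j,k}c_j(k)(g_j\mathrm e_k)(\cdot-x_j).$$

**Lemma 4.** *For $p,q\ge\kappa$ and any weight $\omega$,*
$$\|(\omega(x_j)(C_gf)_j)\|_{\ell^q(\ell^p)}\lesssim\|f\|_{M^{p,q}_\omega},\qquad\|S_gc\|_{M^{p,q}_\omega}\lesssim\|(\omega(x_j)c_j)\|_{\ell^q(\ell^p)}.$$
*The same holds for $W^{p,q}_\omega$, with the order of the two sequence norms reversed.*

*Proof.* In terms of Gabor coefficients, both operators are matrices indexed by $(j,k)$ and $(n,l)$. The entries vanish unless $|x_j-n|\le C$. In that case $\omega(x_j)\asymp\omega(n)$, and integration by parts bounds the entry by $C(1+|k/R-l|)^{-N}$.

Each $j$ is related in this way to boundedly many $n$, and conversely. Also $(1+|k/R-l|)^{-N\kappa}$ has bounded sums in $k$ and in $l$. Now use $|\sum z_i|^\kappa\le\sum|z_i|^\kappa$, followed by Minkowski's inequality and Schur's test with the exponents $p/\kappa,q/\kappa\ge1$. ∎

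**Local form of $\chi_a$.** Let $U_j=\prod_i(t^i_{j_i-1},t^i_{j_i+1})$ and $\operatorname{sgn}_E(y)=\prod_{i\in E}\operatorname{sgn}y_i$. For almost every $y$ with $x_j+y\in U_j$,
$$\chi_a(x_j+y)=\Big[\prod_i(1-1_{\{y_i<0\}}\nabla_i)a\Big](j)=\sum_Ea_E(j)\operatorname{sgn}_E(y),\tag{6}$$
where
$$a_E=2^{-|E|}\nabla^E\prod_{i\notin E}(1-\tfrac12\nabla_i)a,\qquad\text{and conversely}\qquad\nabla^Ea=2^{|E|}\sum_{F\supset E}a_F.\tag{7}$$

Call $\theta\in C_c^\infty(-R,R)$ a *cutoff* if it is even, nonincreasing on $[0,R)$, and equal to $1$ near $0$. The Fourier coefficients of $\theta\operatorname{sgn}$ on $[-R,R]$ are $-iK(k)/\pi$, where $K(0)=0$ and
$$K(k)=\frac1k\int_0^R(-\theta'(y))\big(1-\cos(\pi ky/R)\big)\,dy\qquad(k\neq0).$$
This kernel satisfies (5), because $-\theta'$ is a smooth probability density with compact support in $(0,R)$.

**Upper bound.** Choose a partition of unity $\sum_j\phi_j(\cdot-x_j)=1$, with $\phi_j(\cdot-x_j)$ supported in $U_j$ and with derivatives bounded uniformly in $j$. Choose a cutoff $\theta$ equal to $1$ on $[-b_1,b_1]$, and put $\psi_j=\theta^{\otimes d}$. By (6) and expansion in Fourier series,
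$$\chi_af=\sum_E(-i/\pi)^{|E|}S_\psi D_{a_E}T_EC_\phi f.\tag{8}$$
Under (H) we have $q_1\le q_2$, so the additional variables $k_i$, $i\notin E$, do not increase the norm of $D_\delta T_E$. Lemma 4 gives
$$\|\chi_a\|_{M\to M}\lesssim\sum_E\mathcal N_{|E|}(\rho a_E).$$
When this sum is finite, (8) defines the extension to the whole space.

**Lower bound.** This step does not use (H). Choose a cutoff $\eta$ supported in $(-b_0/2,b_0/2)$. Put $g_j=\eta^{\otimes d}$, and now let $K$ correspond to the cutoff $\theta=\eta^2$. The functions $g_j(\cdot-x_j)$ have disjoint supports, so (6) gives
$$C_g\chi_aS_g=\sum_E(-i/\pi)^{|E|}D_{a_E}T_E\Theta_E.$$
Here $\Theta_E$ is convolution, in each variable $k_i$ with $i\notin E$, with the even sequence $\hat\theta$ of Fourier coefficients of $\theta$.

For $\epsilon\in\{\pm1\}^d$, the reflection $k\mapsto(\epsilon_ik_i)$ is an isometry of all our array spaces. Conjugation by it multiplies the term indexed by $E$ by $\prod_{i\in E}\epsilon_i$. Averaging against this character isolates that term.

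Now restrict both input and output to $k_i=0$ for $i\notin E$. Since $\hat\theta(0)>0$, Lemma 4 gives
$$\mathcal N_{|E|}(\rho a_E)\lesssim\|\chi_a\|_{M\to M}.\tag{9}$$

**Conclusion.** Assume (H). Theorem 3, applied to both kernels, gives $\|\chi_a\|_{M\to M}\asymp\sum_E\|\rho a_E\|_{X_{|E|}}$.

By Theorem 3 each $X_\nu$ satisfies a quasi-triangle inequality. Moreover $\|\cdot\|_{X_\nu}\lesssim\|\cdot\|_{X_{\nu+1}}$. This is clear from the table for $\nu\ge1$, and follows from (10) below for $\nu=0$. Each formula in (7) expresses the term indexed by $E$ through terms indexed by sets $F\supset E$. Hence (2) follows.

Both bounds apply equally to $W$-spaces. Under (H), the scalar operator $T_E:\ell^{q_1}\to\ell^{q_2}$ is bounded and nonzero. So the relevant norm of $D_\delta T_E$ is comparable to $\|\delta\|_r$. Since $\rho(j-e_i)\asymp\rho(j)$, this proves (3).

Finally, suppose that $a$ is nonconstant and one of the two operator norms is finite. By (7), $a_E(j)\ne0$ for some $j$ and some $E\ne\emptyset$. By (9) or its $W$ version, $T_E$ is bounded from $\ell^{q_1}$ to $\ell^{q_2}$ on finitely supported scalar sequences. Testing on a unit mass gives $q_2>1$. Since $K\notin\ell^1$, we have $q_1<\infty$. Testing on $n$ widely separated unit masses gives $n^{1/q_2}\lesssim n^{1/q_1}$. Thus (H) holds. ∎

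## 4. Proof of Theorem 3

The case $\nu=0$ is Hölder's inequality, so let $\nu\ge1$. Write
$$p=p_2,\qquad\mathcal N=\mathcal N_\nu(\delta),\qquad\mathbf T=T_1\cdots T_\nu,\qquad\mathbf K(k)=\prod_iK(k_i),\qquad h_n=\frac{L(n)^{\nu-1}}n.$$
For $s\ge1$, the number of $k\in\mathbb N^\nu$ with $k_1\cdots k_\nu\le s$ is comparable to $sL(s)^{\nu-1}$. Hence the decreasing rearrangement of $|\mathbf K|$ is comparable to $(h_n)$.

Both $\mathcal N$ and $\|\delta\|_{X_\nu}$ depend only on $|\delta|$. Both are invariant under relabelling the rows, and both are the suprema of their values on finite truncations. We may therefore assume that $\delta=(\delta_n)_{n\ge1}$ is nonnegative, nonincreasing and finitely supported.

Test on arrays supported at $k=0$ and evaluate at $k=(1,\dots,1)$. This gives
$$\|\delta\|_r\lesssim\mathcal N.\tag{10}$$

For $0<\sigma\le1$ we have the pointwise bound
$$\|\mathbf Tc(k)\|_\sigma^\sigma\le\big(|\mathbf K|^\sigma*\|c(\cdot)\|_\sigma^\sigma\big)(k).\tag{11}$$
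As in [T], it implies that
$$\mathbf T:\ell^{q}(\ell^\sigma)\to\ell^{\tilde q}(\ell^\sigma)\quad\text{is bounded if}\quad0<\sigma<1<\tilde q<\infty,\quad\frac1q-\frac1{\tilde q}=\frac1\sigma-1.\tag{12}$$
Indeed, $1<q/\sigma<\tilde q/\sigma<\infty$. So the Hardy–Littlewood–Sobolev inequality applies in each variable, and Minkowski's inequality combines these estimates.

### 4.1 Case 6

By (10), only the upper bound is needed. There are three possibilities.

*(i) $\gamma=0$.* Then $1<q_1=q_2<\infty$, $P>1$ and $\min(p_1,p_2)<\infty$. Choose $s\in(1,\infty)$ in the closed interval between $p_1$ and $p_2$. Factor $D_\delta$ into diagonal maps $\ell^{p_1}\to\ell^s\to\ell^{p_2}$ whose norms have product $\|\delta\|_r$. These commute with $\mathbf T$, which is bounded on $\ell^{q_1}(\ell^s)$.

*(ii) $\gamma>\max(0,\beta)$.* Let $\sigma=\min(1,P)$, so that $\gamma>1/\sigma-1$. If $q_1<\sigma$, increase $q_1$ to $\sigma$. The last inequality persists because $q_2>1$.

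Inequality (11) also holds with $\|\cdot\|_P$ in place of $\|\cdot\|_\sigma$. Put $1/s=1-\sigma\gamma<\sigma$. Then $|\mathbf K|^\sigma\in\ell^s$, and Young's inequality shows that $\mathbf T:\ell^{q_1}(\ell^P)\to\ell^{q_2}(\ell^P)$ is bounded. Compose with $\ell^{p_1}\subset\ell^P$ and $D_\delta:\ell^P\to\ell^p$.

*(iii) $\gamma=\beta>0$ and $q_2<\infty$.* Use (12) with $\sigma=P$, and compose as in (ii).

### 4.2 The upper bound in Case 3

Assume $\delta_n\le n^{-1/u}$. Put
$$1/\sigma_\pm=1+\gamma\pm\varepsilon,\qquad1/q_\pm=1/q_2\mp\varepsilon,$$
with $\varepsilon>0$ so small that $P<\sigma_\pm<1<q_\pm<\infty$. Let $A_\pm(k)=\|\mathbf Tc(k)\|_{\sigma_\pm}$. By (12), $\|A_\pm\|_{q_\pm}\lesssim\|c\|_{\ell^{q_1}(\ell^{p_1})}$.

The $n$th largest entry of $|\mathbf Tc(k)|$ is at most $n^{-1/\sigma_\pm}A_\pm(k)$. Since $1/u+1+\gamma=1/p$, the rearrangement inequality gives
$$\|D_\delta\mathbf Tc(k)\|_p^p\le\sum_n\frac1n\min\big(A_+(k)n^{-\varepsilon},A_-(k)n^{\varepsilon}\big)^p\lesssim\big(A_+(k)A_-(k)\big)^{p/2}.$$
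For the last step, split the sum at $n^{2\varepsilon}=A_+(k)/A_-(k)$. Hölder's inequality in $k$ now gives $\mathcal N\lesssim1$.

### 4.3 The upper bounds in Cases 1 and 2

We first treat one variable. Part (ii) of the next lemma is a version of a theorem of Bourgain and Davis [BD]. The proof of (i) is an extrapolation in the spirit of Yano, with a different exponent for each row.

**Lemma 5.** *Let $1<q<\infty$.*

*(i) The operator $D_{1/L}T$ is bounded on $\ell^q(\mathbb Z;\ell^1)$ and on $\ell^q(\mathbb Z;\ell^\infty)$.*

*(ii) If $0<p<1$ and $1/u=1/p-1$, then $\|D_yTc\|_{\ell^q(\ell^p)}\lesssim\|y\|_u\|c\|_{\ell^q(\ell^1)}$.*

*Proof.* Since $T^*=-T$, the $\ell^\infty$ statement follows from the $\ell^1$ statement by duality on finitely many rows. We prove the other two statements together. In (i) set $p=1$ and $y=1/L$. In (ii) normalize $\|y\|_u=1$. In both cases $\|D_y\|_{\ell^1\to\ell^p}\le1$.

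Let $c$ be finitely supported, and put $F(k)=\|c(k)\|_1$ and $U(k)=\|D_yTc(k)\|_p^p$. Then $U(k)=O(|k|^{-p})$, so $U\in\ell^{q/p}$. Fix $0<\eta\le1$ with $1+\eta<q$. By the Fefferman–Stein and maximal inequalities, it suffices to prove
$$U^\#\lesssim\big(\mathcal M(F^{1+\eta})\big)^{p/(1+\eta)}.\tag{13}$$

Let $I$ be an interval containing $k_0$. Put $J=3I$, $c'=c1_J$ and $c''=c-c'$. For $k\in I$,
$$\big|U(k)-\|D_yTc''(k_0)\|_p^p\big|\le\|D_yTc'(k)\|_p^p+\|Tc''(k)-Tc''(k_0)\|_1^p.$$
By (5), $|K(k-l)-K(k_0-l)|\lesssim|I|\,|l-k_0|^{-2}$ for $l\notin J$. So the last term is $\lesssim(\mathcal MF(k_0))^p$. By homogeneity, (13) follows once we show that
$$\sum_n|y_n|^p\langle|Tc'_n|^p\rangle_I\lesssim1\qquad\text{when}\quad\langle F^{1+\eta}\rangle_J=1.\tag{14}$$

In (ii), the inequalities of Kolmogorov and Hölder bound the left side by a constant times
$$\sum_n|y_n|^p\langle|c_n|\rangle_J^p\le\langle F\rangle_J^p\le1.$$

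In (i), put $s_n=1+\eta/L(n)$ and $z_n=\langle|c_n|(1+F)^\eta\rangle_J$. Then $\sum_nz_n\le\langle F+F^{1+\eta}\rangle_J\le2$. The bound for $T$ on $\ell^{s_n}$ gives
$$L(n)^{-1}\langle|Tc_n'|\rangle_I\lesssim\langle|c_n|^{s_n}\rangle_J^{1/s_n}\le z_n^{1/s_n}.$$
If $z_n\le n^{-4}$, the right side is at most $n^{-2}$. Otherwise it is at most $n^{4/L(n)}z_n\le16z_n$. Summing over $n$ proves (14). ∎

In Case 1, write $D_{L^{-\nu}}\mathbf T=\prod_{i=1}^\nu(D_{1/L}T_i)$. In Case 2, write
$$D_\delta\mathbf T=(D_{L^{\nu-1}\delta}T_\nu)\prod_{i<\nu}(D_{1/L}T_i).$$
Apply Lemma 5 to each factor, and use $\ell^{p_1}\subset\ell^1$ when $p_1\le1$. This gives $\mathcal N\lesssim\|\delta\|_{X_\nu}$ in both cases.

### 4.4 The lower bounds in Cases 1 and 3

We use the standard unit vector test for the $\ell^1$-valued Hilbert transform (see, for example, [W]). Let $s\ge2$ be an integer and $n=s^\nu$. Enumerate $Q=\{1,\dots,s\}^\nu$ as $k^1,\dots,k^n$. Take $c_j=1_{\{k^j\}}$ for $j\le n$, with all other rows zero. This array has norm $n^{1/q_1}$.

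For $k\in\{s+1,\dots,2s\}^\nu$ we have $|\mathbf K(k-k^j)|\gtrsim1/n$. Therefore
$$\delta_nn^{1/p-1+1/q_2}\lesssim\mathcal Nn^{1/q_1}.$$
In Case 3 this says $n^{1/u}\delta_n\lesssim\mathcal N$.

For $k\in Q$ we have $\sum_{l\in Q}|\mathbf K(k-l)|\gtrsim L(n)^\nu$. In Case 1 with $p=1$, the same array thus gives $L(n)^\nu\delta_n\lesssim\mathcal N$. If $p_1=p_2=\infty$, take instead $c_j(l)=1_Q(l)\operatorname{sgn}\mathbf K(k^j-l)$ for $j\le n$. Its norm is at most $n^{1/q_1}$, and $\mathbf Tc_j(k^j)\gtrsim L(n)^\nu$. The same conclusion follows.

Monotonicity of $\delta$ and (10) extend these bounds to all $n\ge1$.

### 4.5 The lower bound in Case 2

Put $y_n=L(n)^{\nu-1}\delta_n$ and normalize $\|y\|_u=1$. We must show that $\mathcal N\gtrsim1$. Below, $n$ ranges over the finite support of $\delta$.

The numbers $\pi_n=y_n^u$ form a probability vector. Since $\delta$ is nonincreasing, $1\ge\sum_{n/2\le i\le n}y_i^u\gtrsim n\pi_n$. Hence $s_n=\lceil1/\pi_n\rceil\gtrsim n$. Choose a set $Z_n\subset\mathbb Z^\nu$ of $s_n$ points on which
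$$|\mathbf K|\gtrsim h_{s_n}\gtrsim\pi_nL(n)^{\nu-1}.$$
Take a cube $Q\subset\mathbb Z^\nu$ so large that at least half of its points $k$ satisfy $k-Z_n\subset Q$ for all $n$. Call these points *good*.

Give each $l\in Q$ a random colour $\xi_l$, with $\mathbb P(\xi_l=n)=\pi_n$, and a uniform random sign $\epsilon_l$, all independently. Put $c_n(l)=\epsilon_l1_{\{\xi_l=n\}}$ on $Q$, and $c=0$ outside $Q$. Each column in $Q$ is a signed unit vector, so $\|c\|_{\ell^{q_1}(\ell^{p_1})}=|Q|^{1/q_1}$. As $q_1=q_2>p$, Hölder's inequality gives
$$\frac1{|Q|}\sum_{k\in Q}\|D_\delta\mathbf Tc(k)\|_p^p\le\mathcal N^p.\tag{15}$$

Let $k$ be good. Colour $n$ occurs in $k-Z_n$ with probability $1-(1-\pi_n)^{s_n}\ge1-e^{-1}$. Condition on such a colouring, and choose $l\in k-Z_n$ of colour $n$. Whatever the other signs are, at least one of the two values of $\epsilon_l$ gives $|\mathbf Tc_n(k)|\ge|\mathbf K(k-l)|$. Consequently
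$$\mathbb E\|D_\delta\mathbf Tc(k)\|_p^p\gtrsim\sum_n(y_n\pi_n)^p=\sum_ny_n^u=1,$$
because $p(1+u)=u$. Taking expectations in (15) gives $\mathcal N\gtrsim1$.

### 4.6 Cases 4 and 5

Here $q_2=\infty$ and $p\le P<1$. Write $q=q_1$ and $1/w=1/P-1/q$. Then $w<1$ in Case 4 and $w=1$ in Case 5. In both cases
$$1/v=1/p-1/q=1/r+1/w.$$
By translation invariance it suffices to evaluate the output at $k=0$. Absorb the signs of the kernel into $c$ and rearrange its values. Then $\mathcal N$ is comparable to the best constant $C$ in
$$\Sigma(c):=\sum_j\delta_j^p\Big(\sum_{n\ge1}h_nc_j(n)\Big)^p\le C^p\|c\|^p_{\ell^q(\ell^{p_1})},\qquad c\ge0.\tag{16}$$

Let $I_m=[2^m,2^{m+1})\cap\mathbb N$. Put $G_m=I_m$ in Case 4 and $G_m=B_m$ in Case 5. Define
$$A_m=\|\delta\|_{\ell^r(G_m)},\qquad H_m=\|h\|_{\ell^w(G_m)}.$$
In Case 4, $H_m\asymp(m+1)^{\nu-1}2^{m(1/w-1)}$. In Case 5, $H_m\asymp2^{m\nu}$. In both cases
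$$\|h\delta\|_v\le\|(A_mH_m)\|_v\asymp\|\delta\|_{X_\nu}.\tag{17}$$
The inequality is Hölder's. In Case 5 the equivalence is the definition of $X_\nu$. In Case 4 it follows from $A_mH_m\lesssim2^{m/v}h_{2^m}\delta_{2^m}$ and the following bound, valid in both cases since $\delta$ is nonincreasing:
$$\|(2^{m/v}h_{2^m}\delta_{2^m})\|_v\lesssim\|h\delta\|_v.\tag{18}$$

We will use Hardy's inequality in the following form. For $\varepsilon,\tau,s\in(0,\infty)$ and $z\ge0$,
$$\Big\|\Big(\sum_{l\le m}(2^{-\varepsilon(m-l)}z_l)^\tau\Big)^{1/\tau}\Big\|_{\ell^s_m}\lesssim\|z\|_s.\tag{19}$$
To prove it, bound the inner expression by $C\sup_{l\le m}2^{-\varepsilon(m-l)/2}z_l$, and bound this supremum by the $\ell^s$ sum.

**Upper bound.** Normalize $\|c\|_{\ell^q(\ell^{p_1})}=1$. We have $\Sigma\le\Sigma_1+\Sigma_2$, where the inner sum in (16) is restricted to $n\le j$ in $\Sigma_1$ and to $n>j$ in $\Sigma_2$.

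Let $C_l=\|c\|_{\ell^q(G_l;\ell^{p_1})}$. By Hölder's inequality and the $P$-triangle inequality,
$$\Sigma_1\le\sum_mA_m^p\Big\|\sum_{l\le m}\sum_{n\in G_l}h_nc(n)\Big\|_P^p\le\sum_mA_m^p\Big(\sum_{l\le m}(H_lC_l)^P\Big)^{p/P}.$$
For some $\varepsilon>0$ we have $H_l\lesssim2^{-\varepsilon(m-l)}H_m$ whenever $l\le m$. So Hölder's inequality and (19) give $\Sigma_1\lesssim\|(A_mH_m)\|_v^p$.

For $\Sigma_2$, put $\sigma=\min(1,q)>P$ and $1/\tau=1/p-1/\sigma$. Let
$$g_m=2^{m(1/\sigma-1/q)}h_{2^m},\qquad C_m'=\|c\|_{\ell^q(I_m;\ell^{p_1})}.$$
The $\sigma$-triangle inequality and Hölder's inequality give $\|\sum_{n\in I_m}h_nc(n)\|_\sigma\lesssim g_mC'_m$. Hence
$$\Sigma_2\lesssim\sum_m\big(\|\delta\|_{\ell^\tau(j<2^{m+1})}\,g_mC'_m\big)^p\le\Big\|g_m\Big(\sum_{l\le m}2^l\delta_{2^l}^\tau\Big)^{1/\tau}\Big\|_{\ell^v_m}^p.$$
Since $1/\sigma-1/q<1$, we have $g_m\lesssim2^{-\varepsilon(m-l)}g_l$ for $l\le m$ and some $\varepsilon>0$. Also $2^{l/\tau}g_l=2^{l/v}h_{2^l}$. So (19) and (18) give $\Sigma_2\lesssim\|h\delta\|_v^p$. By (17), $\mathcal N\lesssim\|\delta\|_{X_\nu}$.

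**Lower bound.** Let $J_n\subset\mathbb N$ be finite sets such that each $j$ lies in at most two of them. Choose $z^n\ge0$ supported in $J_n$, with $\|z^n\|_{p_1}\le1$ and $\|\delta z^n\|_p=\|\delta\|_{\ell^r(J_n)}$. For $c(n)=\lambda_nz^n$ with $\lambda_n\ge0$,
$$\Sigma(c)\ge\tfrac12\sum_n\big(\lambda_nh_n\|\delta\|_{\ell^r(J_n)}\big)^p.$$
Optimizing over $\|\lambda\|_q\le1$ gives
$$\big\|\big(h_n\|\delta\|_{\ell^r(J_n)}\big)\big\|_v\lesssim\mathcal N.\tag{20}$$
The choice $J_n=\{n\}$ settles Case 4.

In Case 5 we have $H_m=\sum_{n\in B_m}h_n\asymp H_{m+1}$, and $A_0=\delta_1\lesssim\mathcal N$ by (10). So it suffices to prove
$$\sum_m(H_mA_{m+1})^v\lesssim\mathcal N^v.\tag{21}$$
If $r=\infty$, then $v=1$ and $H_mA_{m+1}\le\sum_{n\in B_m}h_n\delta_n$. The choice $J_n=\{n\}$ again suffices.

Now let $r<\infty$. For each $m$, lay intervals of lengths $\delta_j^r$, for $j\in B_{m+1}$ with $\delta_j>0$, end to end to fill $[0,A_{m+1}^r)$. Partition the same interval into half-open intervals $\Delta_n$, $n\in B_m$, of lengths $A_{m+1}^rh_n/H_m$.

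Let $J_n$ consist of $n$ together with those $j\in B_{m+1}$ whose interval starts in $\Delta_n$. Each index lies in at most two of the sets $J_n$. The intervals starting in $\Delta_n$ cover it, except for a part of length at most $\max_{j\in B_{m+1}}\delta_j^r\le\delta_n^r$. Therefore
$$\|\delta\|^r_{\ell^r(J_n)}\ge A_{m+1}^rh_n/H_m.$$
Since $v+v/r=1$,
$$\sum_{n\in B_m}h_n^v\|\delta\|_{\ell^r(J_n)}^v\ge A_{m+1}^vH_m^{-v/r}\sum_{n\in B_m}h_n=(H_mA_{m+1})^v.$$
Thus (20) implies (21). This completes the proofs of Theorems 3 and 1. ∎

## 5. Proof of Corollary 2

Condition (H) is necessary by Theorem 1, so assume it. We claim that the stated boundedness property is equivalent to $\ell^t\subset X_d$.

If $\rho a\in\ell^t$, then every $\rho\nabla^Ea$ lies in $\ell^t$. So the inclusion suffices by (2). Conversely, if $a$ is supported on $2\mathbb Z^d$, then $\nabla^{\{1,\dots,d\}}a=a$ on $2\mathbb Z^d$. So (2) forces the inclusion.

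Since $X_d\subset\ell^r$, we need $t\le r$. Assume this, and consider the six cases.

- **Case 6.** The inclusion holds. Also $1/p_2-1-1/t\le\beta\le\gamma$, so (4) holds. Equality requires $\gamma=\beta>0$ and $q_2<\infty$, so none of (a)–(c) occurs.
- **Case 1.** Condition (4) holds. The inclusion holds exactly when $t<\infty$, in agreement with (b) and (c).
- **Cases 2–5.** Condition (4) says $t\le u$. The inclusion holds if $t<u$, because $\delta\in\ell^t$ implies $\delta_n^*\lesssim n^{-1/t}$. It fails if $t>u$, as $\delta_n=n^{-1/s}$ with $u<s<t$ shows.

It remains to consider $t=u$ in Cases 2–5. The inclusion clearly holds in Case 3, and in Case 2 with $d=1$. Otherwise take
$$\delta_n=n^{-1/u}L(n)^{-1-1/u}\in\ell^u.$$
In Case 2 with $d\ge2$, we have $L\delta\notin\ell^u$. In Cases 4 and 5 we have $1/v=1+1/u$, so $(\delta_n/n)\notin\ell^v$, and (17) applies. Thus $\delta\notin X_d$ in these cases. They are exactly the remaining instances of (a) and (b). ∎

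**Remark (piecewise smooth multipliers).** The upper bound also covers "slope step" multipliers as considered in [T]. Assume (H), and let $F_j$ be smooth with $\|F_j\|_{C^N(\mathbb R^d)}\le A(j)$. Then
$$\Big\|\sum_jF_j1_{Q_j}\Big\|_{M^{p_1,q_1}_{\omega_1}\to M^{p_2,q_2}_{\omega_2}}\lesssim\|\rho A\|_{X_d}.$$
Indeed, on $U_j$ the multiplier is a sum, over $\epsilon\in\{0,1\}^d$, of $F_{j-\epsilon}$ times the indicator of an orthant at $x_j$. Each such indicator is a linear combination of the functions $\operatorname{sgn}_E(\cdot-x_j)$. Repeat (8) with the analysis windows $\phi_jF_{j-\epsilon}(x_j+\cdot)/A(j-\epsilon)$, taken to be zero when $A(j-\epsilon)=0$, and with diagonal entries $A(j-\epsilon)$.

## References

[BD] J. Bourgain and W. J. Davis, *Martingale transforms and complex uniform convexity*, Trans. Amer. Math. Soc. 294 (1986), 501–515.

[BGGO] Á. Bényi, L. Grafakos, K. Gröchenig and K. Okoudjou, *A class of Fourier multipliers for modulation spaces*, Appl. Comput. Harmon. Anal. 19 (2005), 131–139.

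[FN] H. G. Feichtinger and G. Narimani, *Fourier multipliers of classical modulation spaces*, Appl. Comput. Harmon. Anal. 21 (2006), 349–359.

[G] L. Grafakos, *Classical Fourier Analysis* and *Modern Fourier Analysis*, 3rd ed., Springer, 2014.

[GFWZ] W. Guo, D. Fan, H. Wu and G. Zhao, *Full characterization of embedding relations between α-modulation spaces*, arXiv:1606.01386.

[GS] Y. V. Galperin and S. Samarah, *Time-frequency analysis on modulation spaces $M^{p,q}_m$, $0<p,q\le\infty$*, Appl. Comput. Harmon. Anal. 16 (2004), 1–18.

[GZ] W. Guo and G. Zhao, *Sharp estimates of unimodular Fourier multipliers on Wiener amalgam spaces*, arXiv:1807.00540.

[HNVW] T. Hytönen, J. van Neerven, M. Veraar and L. Weis, *Analysis in Banach Spaces I*, Springer, 2016.

[P] A. Petersson, *Fourier multipliers on quasi-Banach Orlicz spaces and Orlicz modulation spaces*, arXiv:2505.12484.

[T] J. Toft, *Step multipliers, Fourier step multipliers and multiplications on quasi-Banach modulation spaces*, arXiv:2011.06941 (November 2020).

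[W] J. Wenzel, *The UMD constants of the summation operators*, arXiv:math/0407481.
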